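\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dG}{\mathbb{G}}
\newcommand{\dU}{\mathbb{U}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\wL}{\widetilde\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\al}{\mathsf{l}}
\newcommand{\ar}{\mathsf{r}}

\title{On the gateways between one-dimensional diffusions\\ and birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miclo and Patie showed that the squared Bessel and linear birth-death semi-groups are intertwined in both directions, by Markov kernels whose products are the semi-groups at time $1$. We determine all the regular one-dimensional diffusions, without killing or absorption, that have such a gateway to a birth-death process. The necessary and sufficient condition compares the speed measure of the two tails with their Dirichlet eigenvalues. It holds as soon as one boundary is regular, and it fails when both are natural. For order-preserving gateways we find the optimal time, with explicit kernels given by a Cholesky factorization of the transition density. When one boundary is natural we list all the gateways. As by-products, discrete self-similarity extends to a flow on the rates governed by the Volterra lattice, and the explicit gateways lift to non-colliding particles.
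\end{abstract}

{\small\noindent\textbf{Keywords:} one-dimensional diffusions, birth-death processes, intertwining, total positivity, orthogonal polynomials.

\noindent\textbf{MSC2020:} Primary: 60J60, 60J27. Secondary: 34B24, 42C05.}

\tableofcontents

\section{Introduction}

Birth-death processes have served as approximations of linear diffusions since the work of Feller \cite{Fe}. Miclo and Patie \cite{MP1} discovered that for one family of diffusions the link is exact. For $\beta>0$, let $Q$ be the squared Bessel semi-group generated by $x\partial^2+\beta\partial$. Let $\dQ$ be the semi-group on $\ZZ_+$ generated by $(n+\beta)\partial_++n\partial_-$, where $\partial_\pm f(n)=f(n\pm1)-f(n)$. If $\Lambda(x,\cdot)$ is the Poisson law of mean $x$ and $\wL(n,\cdot)$ is the gamma law of shape $n+\beta$, then, with $T=1$ and for all $t\ge0$,
\begin{equation}\label{gate}
Q_t\Lambda=\Lambda\dQ_t,\qquad \dQ_t\wL=\wL Q_t,\qquad \Lambda\wL=Q_T,\qquad \wL\Lambda=\dQ_T .
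\end{equation}
The first two identities form the main theorem of \cite{MP1}. The last two, proved in Section 3 of that paper, show that the intertwinings lose nothing but a delay. The purpose of the present paper is to decide for which diffusions this phenomenon occurs.

Let $X$ be a regular conservative diffusion on an interval $I$ with endpoints $\ell<r$. We denote by $s$ its scale function, by $m$ its speed measure, by $G=\frac{d}{dm}\frac{d}{ds}$ its generator and by $Q$ its semi-group. No smoothness is assumed. Except in Section \ref{sec:abs}, no endpoint is absorbing. Thus an endpoint is either regular and reflecting (possibly sticky), and belongs to $I$, or it is entrance or natural, and does not.

A \emph{birth-death process} is a non-explosive chain on $\ZZ_+$ with generator $\dG=b_n\partial_++d_n\partial_-$, where $d_0=0$ and all other rates are positive. A \emph{gateway} of $X$ with \emph{warm-up time} $T>0$ consists of a birth-death semi-group $\dQ$ and two Markov kernels $\Lambda,\wL$ satisfying \eqref{gate}. In the language of \cite{MP2}, this is a symmetric interweaving relation with deterministic warm-up time. The gateway is \emph{order-preserving} if both kernels map bounded non-increasing functions to non-increasing functions.

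Suppose that $\ell$ is not natural. For small $\eps>0$, put $x_\eps=\inf\{x\in I: m[\ell,x]\ge\eps\}$. Let $\lambda_\ell(\eps)$ be the lowest eigenvalue of $-G$ on $[\ell,x_\eps)$ with Dirichlet condition at $x_\eps$, with $\lambda_\ell(\eps)=\infty$ if $x_\eps=\ell$. If $\ell$ is natural, put $\lambda_\ell(\eps)=0$. Define $\lambda_r(\eps)$ symmetrically, and set
\[
T_\ell=\limsup_{\eps\to0}\frac{\ln(1/\eps)}{\lambda_\ell(\eps)},\qquad
T_r=\limsup_{\eps\to0}\frac{\ln(1/\eps)}{\lambda_r(\eps)},\qquad
T_*=\limsup_{\eps\to0}\frac{\ln(1/\eps)}{\lambda_\ell(\eps)+\lambda_r(\eps)} .
\]

\begin{theorem}\label{thm:main}
The diffusion $X$ has a gateway if and only if $T_*<\infty$. The warm-up time of any gateway is at least $T_*$.
\end{theorem}

The condition can be read off from $s$ and $m$. Indeed, by Hardy's inequality \cite{Mu}, at a non-natural endpoint $1/\lambda_\ell(\eps)$ lies between $\sup_{y<x_\eps}m[\ell,y](s(x_\eps)-s(y))$ and four times this quantity. In particular $T_\ell=0$ at every regular endpoint, and at the entrance endpoints of the Bessel, Laguerre and Jacobi diffusions. So all these processes have gateways, and so does every diffusion with a reflecting boundary. Brownian motion on $\RR$ and the Ornstein--Uhlenbeck process have none. Remark \ref{rem:ex} shows that $T_*$ may be finite while $T_\ell=T_r=\infty$, and may be infinite with two entrance boundaries.

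When $T_\ell<\infty$ the gateways are explicit. Assume that $\ell$ is not natural. Let $\phi_\lambda$ be the solution of $G\phi=-\lambda\phi$ with value $1$ and no flux at $\ell$. Let $\rho$ be the spectral measure, for which the transition density with respect to $m$ is
\begin{equation}\label{spec}
q_t(x,y)=\int_{[0,\infty)} e^{-\lambda t}\phi_\lambda(x)\phi_\lambda(y)\,\rho(d\lambda).
\end{equation}
Put $\rho_T=e^{-\lambda T}\rho$. Let $\cT$ be the set of $T>0$ such that $\rho_T$ has finite moments of all orders and is determined by them, and let $\cT=\emptyset$ if $\ell$ is natural. For $T\in\cT$, let $R_n$ be the orthogonal polynomials of $\rho_T$, normalized by $R_n(0)=1$, and let $\pi_n=1/\int R_n^2\,d\rho_T$. The recurrence
\begin{equation}\label{rec}
-\lambda R_n=b_n(R_{n+1}-R_n)+d_n(R_{n-1}-R_n)
\end{equation}
defines birth and death rates, whose minimal semi-group we call $\dQ^{(T)}$. Finally, set
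\[
k_n(x)=\int R_n(\lambda)\phi_\lambda(x)\,\rho_T(d\lambda),\qquad \Lambda_T(x,n)=\pi_nk_n(x),\qquad \Lambda^*_T(n,dx)=k_n(x)m(dx).
\]
We call a kernel \emph{totally positive} if all its minors are non-negative.

\begin{theorem}\label{thm:can}
We have $(T_\ell,\infty)\subset\cT\subset[T_\ell,\infty)$. For every $T\in\cT$, the triple $(\dQ^{(T)},\Lambda_T,\Lambda_T^*)$ is a gateway with warm-up time $T$. Its kernels are totally positive, hence order-preserving. No order-preserving gateway has a warm-up time $T<T_\ell$.
\end{theorem}

Since $m\Lambda_T=\pi$, the kernels are adjoint contractions between $L^2(m)$ and $\ell^2(\pi)$, and \eqref{gate} holds in these spaces too. For the squared Bessel process and $T=1$ we recover the Poisson and gamma kernels. The next result shows, in particular, that this process has no gateways other than their rescalings and time shifts.

\begin{theorem}\label{thm:uniq}
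If $r$ is natural, the gateways of $X$ with warm-up time $T$ are exactly the triples
\[
\big(\dQ^{(S)},\ Q_{t_1}\Lambda_S,\ \Lambda_S^*Q_{t_2}\big),\qquad S\in\cT,\quad t_1,t_2\ge0,\quad S+t_1+t_2=T .
\]
\end{theorem}

As a by-product we obtain a general form of the discrete self-similarity of \cite{MP1}, in which binomial thinning is replaced by a pure-death process.

\begin{proposition}\label{prop:volt}
On $(T_\ell,\infty)$, the rates of $\dQ^{(T)}$ solve the Volterra lattice equations
\[
\partial_Tb_n=b_n(d_n-d_{n+1}),\qquad \partial_Td_{n+1}=d_{n+1}(b_n-b_{n+1}),\qquad n\ge0,
\]
with $b_0=-\partial_T\ln\int e^{-\lambda T}d\rho$. For $T_\ell<S<T$, let $\dD_{S,T}$ be the transition kernel, from time $S$ to time $T$, of the pure-death process with time-dependent rates $d_n(\cdot)$. Then
\[
\Lambda_S\dD_{S,T}=\Lambda_T\qquad\text{and}\qquad \dQ^{(S)}_t\dD_{S,T}=\dD_{S,T}\dQ_t^{(T)},\quad t\ge0 .
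\]
\end{proposition}

Let us situate these results. The Poisson intertwining for the Laguerre diffusion goes back to Borodin and Olshanski \cite{BO}. After \cite{MP1}, gateways were found for non-colliding Bessel and Laguerre particles by Assiotis \cite{As}, and for Laguerre particles at general inverse temperature by Kawamoto and Shibukawa \cite{KS}. Miclo, Patie and Sarkar \cite{MPS} treated self-similar processes with negative jumps. All these works start from the Bessel--Laguerre family and rely on exact formulas. The particle systems of \cite{KS} and the jump processes of \cite{MPS} lie outside our setting. One-sided intertwinings with pure-birth or pure-death chains are studied in \cite{Hu,MP3}. We know of no earlier construction or obstruction for general diffusions.

Several ingredients are classical. Triangular factorization of the exponential of a Jacobi matrix solves the Toda flow, see Symes \cite{Sy}, and the Volterra equations were linked with the moment problem by Kac and van Moerbeke \cite{KvM}. Section \ref{sec:two} expands a semi-group into spectral polynomials, as in Micchelli and Willoughby \cite{MW}, Diaconis and Miclo \cite{DM} and Fill \cite{Fi}. It obtains positivity from closeness to equilibrium, an idea used for finite chains in \cite{Mi,MP2}.

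Some questions remain open. When neither endpoint is natural, we neither list all the gateways nor determine in general the least warm-up time of those that are not order-preserving. Chains on $\ZZ$ and random warm-up times are not considered.

The paper is organized as follows. Section \ref{sec:can} constructs the gateways of Theorem \ref{thm:can}. Section \ref{sec:nec} contains the necessary conditions and the proof of Theorem \ref{thm:uniq}. Section \ref{sec:two} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:cons} gives the consequences and treats an absorbing boundary, which covers the case $\beta=0$ of \cite{MP1}.

\section{Gateway between a diffusion and its birth-death processes}\label{sec:can}

We shall use the following known facts. The resolvents of $Q$ and $\dQ$ are denoted by $U_\alpha$ and $\dU_\alpha$, for $\alpha>0$.

\begin{itemize}
\item[(F1)] \cite[Chapter 4]{IM}. The measure $m$ has full support, and $q_t(x,y)$ is symmetric and jointly continuous. The density of $U_\alpha$ is $g_\alpha(x,y)=\xi_\alpha(x\wedge y)\chi_\alpha(x\vee y)$, where $\xi_\alpha$ is an increasing and $\chi_\alpha$ a decreasing positive solution of $Gf=\alpha f$. If $\ell$ is not natural, $\xi_\alpha$ is a multiple of $\phi_{-\alpha}$, and symmetrically at $r$.

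\item[(F2)] \cite{KM59}. The kernel $q_t$ is totally positive.

\item[(F3)] \cite[Sections 2--3]{Ko}. Let $\ell$ be non-natural. Then $\phi_\lambda=\sum_{j\ge0}(-\lambda)^ju_j$, where $u_0=1$ and $u_{j+1}(x)=\int_\ell^xds(y)\int_{[\ell,y]}u_j\,dm$, and $u_1(x)\to0$ as $x\to\ell$. The transform $\cF f(\lambda)=\int f\phi_\lambda\,dm$ extends to a unitary map $L^2(m)\to L^2(\rho)$. It turns $Q_t$ into multiplication by $e^{-\lambda t}$, and it maps $q_t(x,\cdot)$ to $e^{-\lambda t}\phi_\lambda(x)$. If $\nu_j(x)$ are the eigenvalues of $-G$ on $[\ell,x)$ with Dirichlet condition at $x$, then
\[
\phi_\lambda(x)=\prod_j\big(1-\lambda/\nu_j(x)\big),\qquad \sum_j1/\nu_j(x)=u_1(x).
\]

\item[(F4)] \cite{KM57,Ak}. Given rates $b_n,d_n$ with a reversible measure $\pi$, define $R_n$ by \eqref{rec} and $R_0=1$. There is a measure $\psi$ on $[0,\infty)$, with finite moments, such that the minimal semi-group is
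\begin{equation}\label{KM}
\dQ_t(n,n')=\pi_{n'}\int e^{-\lambda t}R_nR_{n'}\,d\psi .
\end{equation}
If $\psi$ is determinate, polynomials are dense in $L^2(\psi)$. Otherwise $\sum_n\pi_nR_n(\lambda)^2<\infty$ for every real $\lambda$.

\item[(F5)] \cite[Theorem 1]{UZ}. If $r$ is natural, then $Q_t\xi_\alpha=e^{\alpha t}\xi_\alpha$. If $\ell$ is natural, then $Q_t\chi_\alpha=e^{\alpha t}\chi_\alpha$.
\end{itemize}

A measure on $[0,\infty)$ with finite moments and infinite support defines positive rates through \eqref{rec}, because its orthogonal polynomials have positive zeros. If it is determinate, it is the measure $\psi$ of \eqref{KM}. This applies to $\rho_T$ for $T\in\cT$. Integrating the backward equation against a finite function $h\ge0$ shows that, for $\alpha\ge0$,
\begin{equation}\label{harm}
\dQ_th=e^{\alpha t}h\ \text{ for all }t\quad\Longrightarrow\quad \dG h=\alpha h\quad\Longrightarrow\quad h(n)=h(0)R_n(-\alpha).
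\end{equation}

In the rest of this section $\ell$ is not natural. The construction rests on three lemmas, which we state first.

\begin{lemma}\label{lem:thr}
For $\delta\in(0,1)$ and $0\le\lambda\le(1-\delta)\lambda_\ell(\eps)$, we have
\begin{equation}\label{growth}
\rho[0,\lambda]\le \eps^{-1}\exp\big(2\lambda u_1(x_\eps)/\delta\big).
\end{equation}
Moreover, $T_\ell=\inf\{t>0:\int e^{-\lambda t}d\rho<\infty\}$.
\end{lemma}

\begin{lemma}\label{lem:tp}
For $T\in\cT$, the kernel $(x,n)\mapsto k_n(x)$ is totally positive.
\end{lemma}

\begin{lemma}\label{lem:id}
For $T\in\cT$, $t\ge0$ and $\dQ=\dQ^{(T)}$, we have
\[
\sum_n\pi_nk_n(x)k_n(y)=q_T(x,y),\qquad \pi_{n'}\!\int k_nk_{n'}\,dm=\dQ_T(n,n'),\qquad Q_tk_n=\sum_{n'}\dQ_t(n,n')k_{n'} .
\]
\end{lemma}

\subsection{Proof of the lemmas}

Each $u_j$ is non-decreasing, so that $u_{j+1}(x)\le\int_\ell^xu_j\,du_1$. By induction,
\begin{equation}\label{taylor}
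u_{j+i}\le u_j\,u_1^i/i!,\qquad\text{and hence}\qquad|\phi_\lambda|\le\phi_{-|\lambda|}\le e^{|\lambda|u_1}.
\end{equation}
If $x_\eps>\ell$, let $f_\ell$ be the Dirichlet ground state of $[\ell,x_\eps)$, extended by $0$ and normalized by $\int f_\ell\,dm=1$. It is non-negative, bounded and non-increasing, and it is carried by a set of mass at most $\eps$. Therefore
\begin{equation}\label{ground}
Q_tf_\ell\ge e^{-t\lambda_\ell(\eps)}f_\ell,\qquad \langle f_\ell,Q_tf_\ell\rangle_m\ge e^{-t\lambda_\ell(\eps)}/\eps .
\end{equation}
Note also that $\lambda_\ell(\eps)\ge1/u_1(x_\eps)\to\infty$ as $\eps\to0$.

\subsubsection{Proof of Lemma \ref{lem:thr}}
For $0\le z\le1-\delta$ we have $1-z\ge e^{-z/\delta}$. The product formula of (F3) then gives $\phi_{\lambda'}(y)\ge e^{-\lambda u_1(x_\eps)/\delta}$ for $0\le\lambda'\le\lambda$ and $y\le x_\eps$. Parseval's identity for $\un_{[\ell,x_\eps]}$ yields
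\[
m[\ell,x_\eps]\ \ge\ \rho[0,\lambda]\;m[\ell,x_\eps]^2\,e^{-2\lambda u_1(x_\eps)/\delta}.
\]
Since $m[\ell,x_\eps]\ge\eps$, this proves \eqref{growth}.

Let $T>T_\ell$. For large $\lambda$, we may take $\eps=e^{-T\lambda/(1-\delta)}$ in \eqref{growth}, and we get $\ln\rho[0,\lambda]\le T\lambda/(1-\delta)+o(\lambda)$. So $\int e^{-\lambda t}d\rho<\infty$ for every $t>T_\ell$.

Conversely, suppose that this integral is finite for some $t$, and let $t'>t$. By \eqref{spec} and \eqref{taylor}, $q_{t'}$ is bounded near $(\ell,\ell)$. By \eqref{ground}, $e^{-t'\lambda_\ell(\eps)}/\eps$ stays bounded as $\eps\to0$. Hence $T_\ell\le t'$. \qed

\subsubsection{Proof of Lemma \ref{lem:tp}}
Assume first that $T>T_\ell$. We work in $L^2(\rho_T)$, where the vectors $\Phi_x:\lambda\mapsto\phi_\lambda(x)$ satisfy $\langle\Phi_x,\Phi_y\rangle=q_T(x,y)$. They are linearly independent. Indeed, a relation $\sum c_i\Phi_{z_i}=0$ gives $\sum c_iQ_t(z_i,\cdot)=0$ for all $t>0$, and we let $t\to0$.

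Put $\omega_j=(-\lambda)^j$. By \eqref{taylor} and dominated convergence,
\begin{equation}\label{rem}
\frac1{u_j(y)}\Big(\Phi_y-\sum_{i<j}u_i(y)\omega_i\Big)\longrightarrow\omega_j\quad\text{in $L^2(\rho_T)$, as }y\downarrow\ell,
\end{equation}
since the difference is at most $\lambda^j(e^{\lambda u_1(y)}-1)$.

Given $\ell<y_0<\dots<y_N$, define recursively $\eta_j=(\Phi_{y_j}-\sum_{i<j}u_i(y_j)\eta_i)/u_j(y_j)$. We claim that, for any $c>\ell$ and $\delta>0$, the points can be chosen below $c$ so that $\|\eta_j-\omega_j\|<\delta$ for all $j\le N$. We argue by induction on $N$. First choose $y_N<c$ so that the error in \eqref{rem}, for $j=N$, is less than $\delta/2$. Then apply the induction hypothesis below $y_N$, with a tolerance $\delta'<\delta$ such that $\delta'\sum_{i<N}u_i(y_N)/u_N(y_N)<\delta/2$. This proves the claim.

The Gram--Schmidt procedure produces the same orthonormal vectors $v_0,\dots,v_N$ from $(\Phi_{y_j})$ and from $(\eta_j)$. From $(\omega_j)$ it produces $(\sqrt{\pi_j}R_j)$. Hence $v_j\to\sqrt{\pi_j}R_j$ as $\delta\to0$.

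Now fix $\ell<x_1<\dots<x_p$ and $n_1<\dots<n_p\le N$, and take $c=x_1$. The Gram matrix of
\[
\Phi_{y_0},\dots,\Phi_{y_N},\Phi_{x_1},\dots,\Phi_{x_p}
\]
is non-singular, and it is totally positive by (F2). By Cryer's theorem \cite{Cr}, a non-singular totally positive matrix has an $LU$ factorization with totally positive factors. So the Cholesky factor of our Gram matrix is totally positive. Its entry in the row of $x_i$ and the column of $y_j$ is $\langle\Phi_{x_i},v_j\rangle$. Thus $\det[\langle\Phi_{x_i},v_{n_j}\rangle]_{i,j\le p}\ge0$, and letting $\delta\to0$ gives $\det[k_{n_j}(x_i)]\ge0$. If $\ell\in I$, the case $x_1=\ell$ follows by continuity.

If $T=T_\ell\in\cT$, let $T'\downarrow T$. The moments of $\rho_{T'}$ and the integrals $\int\lambda^j\phi_\lambda(x)\,d\rho_{T'}$ converge to those for $\rho_T$, by dominated convergence. Hence so does $k_n(x)$. \qed

\subsubsection{Proof of Lemma \ref{lem:id}}
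The functions $\sqrt{\pi_n}R_n$ form an orthonormal basis of $L^2(\rho_T)$, and $k_n(x)=\langle\Phi_x,R_n\rangle$. So the first identity is Parseval's. Next, $k_n\in L^2(m)$ and $\cF k_n=e^{-\lambda T}R_n$. Hence $\int k_nk_{n'}\,dm=\int e^{-\lambda T}R_nR_{n'}\,d\rho_T$, and \eqref{KM} gives the second identity. Finally, $Q_tk_n(x)=\langle\Phi_x,e^{-\lambda t}R_n\rangle$. Expanding this scalar product in the basis gives the third. \qed

\subsection{End of the construction}

A measure with an exponential moment is determinate, so Lemma \ref{lem:thr} gives the inclusions in Theorem \ref{thm:can}. Let $T\in\cT$. By Lemma \ref{lem:tp}, the kernels $\Lambda_T$ and $\Lambda_T^*$ are non-negative. By Lemma \ref{lem:id} and reversibility, they satisfy \eqref{gate}. It remains to compute their masses.

For $2t>T_\ell$, put $q_t(\ell,\cdot)=\cF^{-1}e^{-\lambda t}$. This is the limit in $L^2(m)$ of $q_t(y,\cdot)$ as $y\to\ell$. By Fatou's lemma its integral is at most $1$. By (F2), $Q_t(y,[\ell,c])$ is non-increasing in $y$. Since $m[\ell,c]<\infty$, it follows that
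\begin{equation}\label{entr}
\int_{[\ell,c]}q_t(\ell,\cdot)\,dm\ \ge\ Q_t(y,[\ell,c]),\qquad y,c\in I .
\end{equation}
Letting $c$ increase, we see that $q_t(\ell,\cdot)$ is a probability density.

Let $v=\Lambda_T^*\un$. We have $\Lambda_Tv=Q_T\un=\un$ and no $k_n$ vanishes identically, so $v$ is finite. Moreover $\dQ^{(T)}_tv=\Lambda_T^*Q_t\un=v$, so $v$ is constant by \eqref{harm}. As $k_0=q_T(\ell,\cdot)$, the constant is $1$. Thus both kernels are Markovian and the chain does not explode. A Markov kernel with non-negative $2\times2$ minors is order-preserving.

This proves Theorem \ref{thm:can}, except for its last assertion, which is proved in Section \ref{sec:ord}.

\section{Necessary conditions and uniqueness}\label{sec:nec}

In this section $(\dQ,\Lambda,\wL)$ is an arbitrary gateway with warm-up time $T$. The symbols $R_n$, $\pi$ and $k_n$ now refer to it.

Set $\pi=m\Lambda$. Then $\pi\wL=mQ_T=m$. Since $\wL(n,\cdot)$ charges some compact set, $\pi_n$ is finite. The measure $\pi$ is non-zero and invariant for $\dQ$, so it is positive. The forward equation gives $\pi\dG=0$, which on $\ZZ_+$ means that $\pi$ is reversible. We may therefore write
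\[
\Lambda(x,n)=\pi_nk_n(x),\qquad \wL(n,dx)=\widetilde k_n(x)m(dx),
\]
where $k_n$ and $\widetilde k_n$ are probability densities bounded by $1/\pi_n$. In particular they belong to $L^2(m)$. The adjoint kernels $\wL^*(x,n)=\pi_n\widetilde k_n(x)$ and $\Lambda^*(n,dx)=k_n(x)m(dx)$ are also Markovian and satisfy \eqref{gate}, for $m$-almost every starting point.

\begin{lemma}\label{lem:inv}
Let $\alpha>0$, and let $f$ be a positive finite function with $Q_tf=e^{\alpha t}f$ for all $t$. Then there is $c\in(0,\infty)$ such that
\[
\wL f=c\,R_\cdot(-\alpha)\qquad\text{and}\qquad c\,\Lambda R_\cdot(-\alpha)=e^{\alpha T}f .
\]
The same holds, almost everywhere, for the adjoint kernels.
\end{lemma}

\begin{proof}
We have $\Lambda\wL f=e^{\alpha T}f$ and no column of $\Lambda$ vanishes, so $\wL f$ is finite. It satisfies $\dQ_t\wL f=e^{\alpha t}\wL f$, and \eqref{harm} applies.
\end{proof}

\subsection{Natural boundaries and order-preserving gateways}\label{sec:ord}

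If both endpoints were natural, (F5) and Lemma \ref{lem:inv} would make $\xi_\alpha$ and $\chi_\alpha$ proportional. So there is no gateway in that case.

Suppose that the gateway is order-preserving. If $\ell$ were natural, $\wL\chi_\alpha$ would be non-increasing, whereas $R_n(-\alpha)$ is strictly increasing in $n$. So $\ell$ is not natural. If $x_\eps=\ell$ for small $\eps$, then $T_\ell=0$. Otherwise $f_\ell$ is defined and non-increasing, whence
\[
Q_Tf_\ell=\Lambda\wL f_\ell\le\wL f_\ell(0)\le1/\pi_0 .
\]
By \eqref{ground}, $e^{-T\lambda_\ell(\eps)}/\eps\le1/\pi_0$, and so $T\ge T_\ell$. The proof of Theorem \ref{thm:can} is complete.

\subsection{Proof of Theorem \ref{thm:uniq}}

The listed triples are gateways by Theorem \ref{thm:can}. Conversely, let a gateway be given, with $r$ natural. We have just seen that $\ell$ is not natural. By (F5), Lemma \ref{lem:inv} applies to $\phi_{-\alpha}$.

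Since $|\phi_\lambda|\le\phi_{-|\lambda|}$, the functions $\wL\phi_\lambda(n)$ and $Q_T\phi_\lambda(x)$ are entire in $\lambda$. Put $B(\lambda)=\wL\phi_\lambda(0)$. Analytic continuation from the negative axis gives
\[
\wL\phi_\lambda=B(\lambda)R_\cdot(\lambda),\qquad \Lambda\wL\phi_\lambda=Q_T\phi_\lambda=e^{-\lambda T}\phi_\lambda,\qquad\lambda\in\mathbb{C}.
\]
As $\phi_\lambda$ is not identically zero, $B$ has no zero. Since $R_n(-\alpha)\ge1$, Lemma \ref{lem:inv} gives $B(-\alpha)\le e^{\alpha T}\phi_{-\alpha}(x)$. Letting $x\to\ell$, we find
\[
1\le B(-\alpha)\le e^{\alpha T},\qquad |B(\lambda)|\le e^{|\lambda|T}.
\]
By Hadamard's theorem and $B(0)=1$, we conclude that $B(\lambda)=e^{-\lambda(T-t_1)}$ for some $t_1\in[0,T]$. The same argument for the adjoint kernels provides $t_2\in[0,T]$. With $S=T-t_1-t_2$, this reads
\begin{equation}\label{four}
\cF\widetilde k_n=e^{-\lambda(S+t_2)}R_n,\qquad \cF k_n=e^{-\lambda(S+t_1)}R_n .
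\end{equation}

Let $\psi$ be the measure in \eqref{KM}. The identity $\dQ_{T+t}=\wL Q_t\Lambda$, evaluated at $(0,0)$, gives
\[
\int e^{-\lambda(T+t)}d\psi=\langle\widetilde k_0,Q_tk_0\rangle_m=\int e^{-\lambda(T+t)}e^{-\lambda S}d\rho,\qquad t\ge0 .
\]
Hence $\psi=e^{-\lambda S}\rho$, and this measure has finite moments. It is determinate. Otherwise, by (F4), $R_\cdot(-1)$ would belong to $\ell^2(\pi)$, and it would be an eigenfunction of the contraction $\dQ_t$ with eigenvalue $e^t$.

Suppose that $S\le0$. Then $\rho$ has finite moments, so $T_\ell=0$ and $f=\cF^{-1}1$ lies in the $L^2$-domain of $G$. In particular $f$ has a continuous version. We have $q_t(\ell,\cdot)=Q_tf\to f$ in $L^2(m)$ as $t\to0$. Thus $f\ge0$ and $\int f\,dm\le1$, while \eqref{entr} gives $\int_{[\ell,c]}f\,dm\ge1$ for every $c>\ell$. So $fm=\delta_\ell$. This is impossible, because $f$ is continuous and $m$ has full support.

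Therefore $S\in\cT$ and $\dQ=\dQ^{(S)}$. By \eqref{four}, $\wL=\Lambda_S^*Q_{t_2}$, and $\Lambda=Q_{t_1}\Lambda_S$ almost everywhere. Applying $Q_t$ to the last equality gives $\Lambda\dQ_t=Q_{t_1}\Lambda_S\dQ_t$ everywhere, and we let $t\to0$. \qed

\subsection{The lower bound in Theorem \ref{thm:main}}

If $r$ is natural, then $T_*=T_\ell$, and Theorem \ref{thm:uniq} gives $T\ge T_*$. The same holds if $\ell$ is natural, by symmetry. If an endpoint is regular, then $T_*=0$. So we assume that both endpoints are entrance, and we normalize $m$ to be a probability. Below, $c$ and $C$ are positive constants independent of $\eps$.

By (F1), $\inf g_1>0$. Since $\dU_1\ge e^{-T}\dQ_T\dU_1=e^{-T}\wL U_1\Lambda$, we get $c\le\dU_1(n,0)\le1$ for all $n$. The strong Markov property and reversibility give
\[
\dU_1(n,n')=\pi_{n'}\,R_{n\wedge n'}(-1)\,\dU_1(n\vee n',0)/\pi_0 .
\]
Hence, for every $f\ge0$, the function $\dU_1f$ lies between $c$ and $C$ times a non-decreasing function.

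Let $f_\ell$ and $f_r$ be the ground states of the two tails $A_\ell$ and $A_r$, each of mass at most $\eps$. Put $h_\ell=\dU_1\wL f_\ell$ and $h_r=\dU_1\Lambda^*f_r$. We have $Q_TU_1^2\le CU_{1/2}$. By (F1), $g_{1/2}(x,y)$ is bounded when $x$ and $y$ lie on opposite sides of a fixed point. Therefore
\begin{equation}\label{over}
\langle h_\ell,h_r\rangle_\pi=\langle Q_TU_1^2f_\ell,f_r\rangle_m\le C .
\end{equation}
Set $\delta_\ell=e^{-T\lambda_\ell(\eps)}/(1+\lambda_\ell(\eps))$, and define $\delta_r$ likewise. By \eqref{ground},
\[
\langle\Lambda^*\un_{A_\ell},h_\ell\rangle_\pi=\langle\un_{A_\ell},Q_TU_1f_\ell\rangle_m\ge\delta_\ell,\qquad
\langle\wL\un_{A_r},h_r\rangle_\pi=\langle\un_{A_r},Q_TU_1f_r\rangle_m\ge\delta_r .
\]

The weights $\Lambda^*\un_{A_\ell}$ and $\wL\un_{A_r}$ take values in $[0,1]$ and have $\pi$-integral at most $\eps$. Let $\theta:\ZZ_+\to[0,1]$ have $\pi$-integral $\eps$, and be equal to $0$ below some site and to $1$ above it. Among all such weights, $\theta$ maximizes the integral of any non-negative non-decreasing function. Hence $\langle\theta,h_\ell\rangle_\pi\ge c\delta_\ell$ and $\langle\theta,h_r\rangle_\pi\ge c\delta_r$. Chebyshev's correlation inequality under the probability $\theta\pi/\eps$ then gives
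\[
\langle h_\ell,h_r\rangle_\pi\ge c\,\delta_\ell\delta_r/\eps .
\]
Comparing with \eqref{over}, we obtain $\ln(1/\eps)\le(T+o(1))(\lambda_\ell(\eps)+\lambda_r(\eps))$. That is, $T_*\le T$. \qed

\section{Gateways for two entrance boundaries}\label{sec:two}

We now assume $T_*<\infty$ and construct a gateway. If $T_\ell$ or $T_r$ is finite, Theorem \ref{thm:can} applies to $X$ or to its mirror image. Otherwise no endpoint is regular or natural, so both are entrance. In natural scale we may then assume that $I=\RR$, that $m$ is a probability and that $\int|x|\,dm<\infty$.

Let $\gamma(x,y)=(|x|\wedge|y|)\un_{\{xy>0\}}$. An eigenfunction of $-G$ with eigenvalue $\lambda>0$ is a solution of
\begin{equation}\label{green}
e(x)=e(0)+\lambda\int\gamma(x,y)e(y)\,m(dy),\qquad\int e\,dm=0 .
\end{equation}
The inverse of $-G$ on centered functions is thus the compression of the non-negative trace-class operator with kernel $\gamma$. So the spectrum consists of simple eigenvalues $0=\lambda_0<\lambda_1<\cdots$, with $A=\sum_{k\ge1}1/\lambda_k<\infty$.

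Let $e_k$ be orthonormal eigenfunctions, with $e_0=1$, and put
\[
\al_k=|e_k(\ell)|,\qquad\ar_k=|e_k(r)|,\qquad\overline w_k=\al_k\vee\ar_k,\qquad\underline w_k=\al_k\wedge\ar_k .
\]
Then $\rho=\sum\al_k^2\delta_{\lambda_k}$ and $e_k=\pm\al_k\phi_{\lambda_k}$. We choose the signs so that $e_k$ equals $+\overline w_k$ at one of the endpoints.

The hypothesis $T_*<\infty$ is used only through the estimate
\begin{equation}\label{Mn}
M_n:=\min\Big(\sum_{k\le n}\al_k^2,\ \sum_{k\le n}\ar_k^2\Big)\le e^{C\lambda_n},\qquad n\ge1,
\end{equation}
for some constant $C$. To prove it, take $C_0>T_*$ and $\eps=e^{-4C_0\lambda_n}$. For large $n$, one of $\lambda_\ell(\eps)$, $\lambda_r(\eps)$ is at least $2\lambda_n$. We apply \eqref{growth} at that endpoint, with $\delta=1/2$.

The chain will be the one whose eigenfunctions have the amplitudes $\underline w_k$ at $0$, up to an exponential factor. We shall compare it with $X$ on finitely many eigenvalues at a time.

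\subsection{Finite spectral truncations}

Fix $n\ge1$, and let $w=(w_0,\dots,w_n)$ be positive with $w_0=1$. Let $R_0^w,\dots,R_n^w$ be the orthogonal polynomials of $\sum_{k\le n}w_k^2\delta_{\lambda_k}$, equal to $1$ at $0$. Through \eqref{rec} they define a birth-death chain on $\{0,\dots,n\}$. Its eigenfunctions $i\mapsto w_kR_i^w(\lambda_k)$ are orthonormal for its invariant law. We set
\[
K(w)=\text{the convex hull of the vectors }\big(w_kR_i^w(\lambda_k)\big)_{k\le n},\quad 0\le i\le n .
\]
Products of vectors are taken coordinatewise.

Let $V(\lambda)=\lambda\prod_{k=1}^n(1-\lambda/\lambda_k)$. Since $R_n^w$ is orthogonal to all polynomials of lower degree, $w_k^2R^w_n(\lambda_k)=1/V'(\lambda_k)$. So the $k$-th eigenfunction takes the value $(-1)^kw_k^\vee$ at the site $n$, where
\[
w_k^\vee=\frac1{w_k|V'(\lambda_k)|}.
\]
Reversing the chain therefore gives
\begin{equation}\label{rev}
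K(w^\vee)=\big((-1)^k\big)_k\cdot K(w).
\end{equation}

\begin{lemma}\label{lem:sup}
With $A'=A+2/\lambda_1$, we have $w_k|R_i^w(\lambda_k)|\le e^{A'\lambda_k}\max(w_k,w_k^\vee)$.
\end{lemma}

\begin{proof}
By reversal, it suffices to prove $|R_i^w(\lambda_k)|\le e^{A'\lambda_k}$ when $\{0,\dots,i-1\}$ has invariant mass at most $1/2$. The zeros $\nu_1<\dots<\nu_i$ of $R_i^w$ are the Dirichlet eigenvalues of this set. The Poincar\'e inequality gives $\nu_1\ge\lambda_1/2$, and interlacing gives $\nu_j\ge\lambda_{j-1}$. Hence $\sum1/\nu_j\le A'$, and the claim follows from $R_i^w(\lambda)=\prod_j(1-\lambda/\nu_j)$.
\end{proof}

\begin{lemma}\label{lem:chr}
Let $\sigma$ be a finitely supported measure on $[0,\mu]$ with an atom at $0$, and let $\sigma'=(1-\lambda/\mu)\sigma$. Denote by $R_j$ and $R'_i$ their orthogonal polynomials, equal to $1$ at $0$. On the support of $\sigma'$, each $R_j$ is a convex combination of the $R'_i$. Consequently, for $S>0$,
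\begin{equation}\label{toda}
e^{-\lambda S/2}K(w)\subset K(e^{-\lambda S/2}w),
\end{equation}
where $e^{-\lambda S/2}$ denotes the vector $(e^{-\lambda_kS/2})_k$.
\end{lemma}

\begin{proof}
By orthogonality, $\int R_jR_i'\,d\sigma'=\int R_j\,(1-\lambda/\mu)R_i'\,d\sigma$ vanishes unless $i\in\{j-1,j\}$. In these two cases it is positive, because the leading coefficients of $R_j$, $R_j'$ and $(1-\lambda/\mu)R'_{j-1}$ all have the sign $(-1)^j$. Evaluation at $0$ shows that the coefficients of the expansion sum to $1$. For \eqref{toda}, apply this $N$ times with $\mu=N/S$, and let $N\to\infty$.
\end{proof}

Put $\Pi_n(\lambda)=\prod_{j>n}(1-\lambda/\lambda_j)$, and $p_k=\sqrt{\Pi_n(\lambda_k)}\in(0,1]$ for $k\le n$.

\begin{lemma}\label{lem:defl}
\begin{enumerate}
\item[(i)] Let $\psi=\sum_{k\ge0}w_k^2\delta_{\lambda_k}$ have finite moments, with $w_k>0$ and $w_0=1$, and let $R_j$ be its orthogonal polynomials, equal to $1$ at $0$. Then $(p_kw_kR_j(\lambda_k))_{k\le n}\in K(pw)$ for every $j$.
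\item[(ii)] We have $(p\al)^\vee=p\ar$, and $(p_k\al_k\phi_{\lambda_k}(x))_{k\le n}\in K(p\al)$ for every $x\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict $\psi$ to $[0,\lambda_N]$, and apply Lemma \ref{lem:chr} successively with $\mu=\lambda_N,\dots,\lambda_{n+1}$. Then let $N\to\infty$. The moments converge, hence so do the polynomials.

(ii) Suppose first that $m$ has finitely many atoms and that $x$ is one of them. Then $G$ generates a finite birth-death chain, and $\phi_\lambda(x)$ is one of the orthogonal polynomials of $\rho$. The first claim follows from the formula for $w^\vee$ applied to the whole chain. The second follows as in (i).

In general, let $\theta_N$ round toward $0$ onto the grid $N^{-1}\ZZ\cap[-N,N]$, and let $m_N$ be the image of $m$ under $\theta_N$. Viewed on $L^2(m)$, the equation \eqref{green} for $m_N$ has the kernel $\gamma(\theta_Nx,\theta_Ny)\le\gamma(x,y)$. By dominated convergence, these kernels converge to $\gamma$ in Hilbert--Schmidt norm, and the traces of the compressions converge. Hence $(1/\lambda_k^N)_{k\ge1}\to(1/\lambda_k)_{k\ge1}$ in $\ell^1$. With suitable signs, $e_k^N\circ\theta_N\to e_k$ in $L^2(m)$.

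For $e=e^N_k$ and $\lambda=\lambda^N_k$, \eqref{green} gives $|e(0)|\le\lambda\|\gamma\|_{L^2(m\otimes m)}$ and, for any $L>0$,
\[
\|e\|_\infty\le|e(0)|+\lambda L+\lambda\|e\|_\infty\int_{|y|>L}|y|\,dm .
\]
So $e_k^N$ is bounded uniformly in $N$. By \eqref{green} again, $e_k^N\circ\theta_N\to e_k$ at every point of $[-\infty,\infty]$. Thus $\lambda_k$, $\al_k$, $\ar_k$, $p_k$ and $\al_k\phi_{\lambda_k}(x)$ are the limits of their finite counterparts, and both claims pass to the limit.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:main}}

By \eqref{Mn}, $\underline w_k^2\le e^{C\lambda_k}$. Since $A<\infty$, we can choose $S>0$ so that
\[
\psi=\sum_k\underline w_k^2\,e^{-\lambda_kS}\,\delta_{\lambda_k}
\]
has an exponential moment. Let $R_j$, $\pi$ and $\dQ$ be the associated polynomials, reversible measure and semi-group. By (F4), the functions
\[
f_k(j)=(-1)^k\,\underline w_k\,e^{-\lambda_kS/2}R_j(\lambda_k)
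\]
form an orthonormal basis of $\ell^2(\pi)$, and $\dQ_tf_k=e^{-\lambda_kt}f_k$. As $f_0=1$, the measure $\pi$ is a probability and the chain does not explode.

For $t>0$, put
\[
\kappa(x,j)=\sum_ke^{-\lambda_k(t+S/2)}e_k(x)f_k(j).
\]
This series converges absolutely by the Cauchy--Schwarz inequality. Suppose that $\kappa\ge0$. Then, by orthonormality, $\Lambda(x,j)=\kappa(x,j)\pi_j$ and $\wL(j,dx)=\kappa(x,j)m(dx)$ are Markov kernels satisfying \eqref{gate} with $T=2t+S$. So it suffices to prove that $\kappa\ge0$ for large $t$.

\medskip\noindent\emph{Step 1: a lower bound for the truncations.} Define
\[
\kappa_n(x,j)=\sum_{k\le n}\Pi_n(\lambda_k)\,e^{-\lambda_kS/2}e_k(x)f_k(j),
\]
so that $\kappa_0=1$. We claim that there is $C'$ such that
\begin{equation}\label{kn}
\kappa_n\ge-e^{C'\lambda_n},\qquad n\ge1 .
\end{equation}
Fix $n$. The construction is symmetric in $\ell$ and $r$, so we may assume that $M_n=\sum_{k\le n}\ar_k^2$. Put
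\[
w=p\al,\qquad w'=p\overline w,\qquad D=\{k\le n:\ar_k\ge\al_k\}.
\]
For $k\notin D$, we have $w_k=w_k'$ and $e_k=\al_k\phi_{\lambda_k}$.

By Lemma \ref{lem:defl}(ii), $(p\underline w)^\vee=p\overline w$. Hence Lemma \ref{lem:defl}(i) and \eqref{rev} give $(p_kf_k(j))_k\in K(e^{\lambda S/2}w')$. By \eqref{toda},
\[
\big(e^{-\lambda_kS/2}p_kf_k(j)\big)_{k\le n}\in K(w').
\]
Using Lemma \ref{lem:defl}(ii) for the other factor, we see that $\kappa_n(x,j)$ is a convex combination of numbers
\begin{equation}\label{mixed}
\sum_{k\le n}\pm\,w_kw_k'\,R_i^w(\lambda_k)R^{w'}_{i'}(\lambda_k),
\end{equation}
in which the sign is $+$ for $k\notin D$.

If $i'\le i$, replace $\pm w_kw'_k$ by $w_k^2$ in \eqref{mixed}. If $i'>i$, replace it by $(w_k')^2$. By orthogonality, the new sum is zero when $i\ne i'$ and positive when $i=i'$. Only the terms with $k\in D$ have changed. For these, $w_k\le w_k'\le\ar_k$. Moreover, Lemma \ref{lem:sup} and the identity $(p\al)^\vee=p\ar$ give
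\[
|R^{w'}_{i'}(\lambda_k)|\le e^{A'\lambda_k},\qquad
|R_i^w(\lambda_k)|\le e^{A'\lambda_k}\frac{\ar_k}{\al_k}
=e^{A'\lambda_k}\,\ar_k^2\,|V'(\lambda_k)|\,\Pi_n(\lambda_k)\le e^{(A'+A)\lambda_k}\ar_k^2 .
\]
Therefore \eqref{mixed} is at least $-2e^{(2A'+A)\lambda_n}M_n^2$. Now \eqref{kn} follows from \eqref{Mn}.

\medskip\noindent\emph{Step 2: summation.} Consider the pure-death process on $\ZZ_+$ that jumps from $n$ to $n-1$ at rate $\lambda_n$. Since $A<\infty$, it can be started from infinity. Let $c_n(t)$ be its law at time $t$.

We have $\Pi_{n-1}=(1-\lambda/\lambda_n)\Pi_n$ and $\lambda_k\Pi_0(\lambda_k)=0$. So $n\mapsto\Pi_n(\lambda_k)$ is an eigenfunction of this process, with eigenvalue $-\lambda_k$. It takes values in $[0,1]$, vanishes for $n<k$, and tends to $1$ at infinity. Consequently
\[
e^{-\lambda_kt}=\sum_nc_n(t)\Pi_n(\lambda_k),\qquad\text{and hence}\qquad\kappa=\sum_nc_n(t)\kappa_n .
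\]
The time needed to leave $\{n,n+1,\dots\}$ is a sum of independent exponential variables of rates $\lambda_j$, $j\ge n$. The exponential Markov inequality gives, for $n\ge1$,
\[
c_n(t)\le e^{-\lambda_nt/2}\prod_{j\ge n}\Big(1-\frac{\lambda_n}{2\lambda_j}\Big)^{-1}\le e^{-\lambda_n(t/2-A)} .
\]
With \eqref{kn}, we obtain
\[
\kappa\ \ge\ 1-\sum_{n\ge1}e^{-\lambda_n(t/2-A)}\big(1+e^{C'\lambda_n}\big).
\]
The right-hand side is positive for large $t$. Theorem \ref{thm:main} is proved. \qed

\begin{remark}\label{rem:ex}
In natural scale on $\RR$, take
\[
m=e^{-|x|}dx+\sum_{j\ge1}\eps_j\delta_{z_j},\qquad\eps_j=e^{-(j+1)!},\qquad z_j=\frac{(-1)^j}{j!\,\eps_j}.
\]
Both endpoints are entrance. For $\eps=\sqrt{\eps_j}$ and $j$ large, the tail on the side of $z_j$ is cut before $z_j/2$. Its inverse eigenvalue is then at least $\eps_j|z_j|/2=1/(2\,j!)$. Hence $T_\ell=T_r=\infty$.

For $\eps_j\le\eps<\eps_{j-1}$, the tail on the other side does not contain $z_{j-1}$. Its inverse eigenvalue is at most the integral of $|x|$ over it, hence at most $2/(j+1)!+O(\eps\ln(1/\eps))$. So $T_*\le2$.

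This diffusion has a gateway, but no order-preserving one. If we add to $m$ its mirror image, then $T_*=T_\ell/2=\infty$, and there is no gateway at all.
\end{remark}

\section{Some consequences of the gateway relation}\label{sec:cons}

\subsection{Proof of Proposition \ref{prop:volt}}

All the quantities involved are smooth in $T>T_\ell$, being rational functions of the moments of $\rho_T$. Differentiating $\int R_nR_j\,d\rho_T=0$ for $j<n$ gives $\int(\partial_TR_n)R_j\,d\rho_T=\int\lambda R_nR_j\,d\rho_T$. Together with \eqref{rec} and $\partial_TR_n(0)=0$, this yields
\begin{equation}\label{dR}
\partial_TR_n=d_n(R_n-R_{n-1}).
\end{equation}
The leading coefficient of $R_n$ is $(-1)^n/(b_0\cdots b_{n-1})$. Hence $d_n=-\sum_{j<n}\partial_T\ln b_j$, which is the first equation. Differentiating $1/\pi_n=\int R_n^2\,d\rho_T$ gives $\partial_T\ln\pi_n=b_n-d_n$. The case $n=0$ is the formula for $b_0$. The second equation follows from $d_{n+1}=b_n\pi_n/\pi_{n+1}$.

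By \eqref{dR} and the forward equation, $\dD_{S,T}R^{(T)}_\cdot(\lambda)$ does not depend on $T$. So it equals $R_\cdot^{(S)}(\lambda)$, and
\[
\dD_{S,T}(n,n')=\pi^{(T)}_{n'}\int R_n^{(S)}R_{n'}^{(T)}\,d\rho_T .
\]
Parseval's identity in $L^2(\rho_S)$ now gives $\Lambda_S\dD_{S,T}=\Lambda_T$. It also shows, with \eqref{KM}, that $\dQ^{(S)}_t\dD_{S,T}$ and $\dD_{S,T}\dQ^{(T)}_t$ both have the entries $\pi^{(T)}_{n'}\int e^{-\lambda t}R_n^{(S)}R_{n'}^{(T)}\,d\rho_T$. \qed

\subsection{Examples, simulation and approximation}

Proposition \ref{prop:volt} determines all the rates from the single function $T\mapsto q_T(\ell,\ell)=\int e^{-\lambda T}d\rho$, through
\[
d_{n+1}=d_n-\partial_T\ln b_n,\qquad b_{n+1}=b_n-\partial_T\ln d_{n+1}.
\]
The kernels are then obtained from $k_0=q_T(\ell,\cdot)$ and $Gk_n=b_n(k_{n+1}-k_n)+d_n(k_{n-1}-k_n)$.

For $G=x\partial^2+\beta\partial$ and $m=x^{\beta-1}dx/\Gamma(\beta)$, we have $q_T(0,x)=T^{-\beta}e^{-x/T}$. We find $b_n=(n+\beta)/T$ and $d_n=n/T$. The law $\Lambda_T(x,\cdot)$ is Poisson of mean $x/T$, and $\dD_{S,T}$ is binomial thinning with parameter $S/T$. These are Theorem 1 and Proposition 1 of \cite{MP1}, for $\beta>0$ and thinning parameter less than $1$.

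For $G=x\partial^2+(\beta-x)\partial$, the function $q_T(0,0)$ is proportional to $(1-e^{-T})^{-\beta}$. We find $b_n=\sigma(n+\beta)$ and $d_n=(1+\sigma)n$ with $\sigma=1/(e^T-1)$, which is the discrete Laguerre chain of \cite{MP1}.

For $G=\partial^2$ reflected on $[0,\pi]$, the starting function is the theta series $\pi^{-1}\sum_{k\in\ZZ}e^{-k^2T}$.

In all cases $\Lambda_T\dQ_t^{(T)}\Lambda_T^*=Q_{t+T}$. Thus $X_{t+T}$ can be sampled exactly by running a birth-death process between the two kernels. When $T_\ell=0$, letting $T\to0$ gives approximations of $X$ by isospectral birth-death processes, whose only error is the time shift $T$.

\subsection{Non-colliding particles}

Fix $N\ge1$. For a kernel $K$, let $K^\wedge(x,dy)=\det[K(x_i,dy_j)]_{i,j\le N}$, where $x$ and $y$ are strictly increasing $N$-tuples. By \cite{KM59}, $Q^\wedge$ and $\dQ^\wedge$ describe $N$ independent particles killed at their first collision.

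\begin{corollary}
Let $T\in\cT$, and let $h$ be a positive finite function with $Q_t^\wedge h=e^{ct}h$ for all $t$. Then $H=(\Lambda_T^*)^\wedge h$ is positive and finite. The Markov semi-groups $e^{-ct}h^{-1}Q^\wedge_th$ and $e^{-ct}H^{-1}(\dQ^{(T)}_t)^\wedge H$ satisfy \eqref{gate}, with the Markov kernels $e^{-cT}h^{-1}\Lambda_T^\wedge H$ and $H^{-1}(\Lambda_T^*)^\wedge h$.
\end{corollary}

\begin{proof}
By the Cauchy--Binet formula, \eqref{gate} holds for the kernels $K^\wedge$, and they are non-negative by Theorem \ref{thm:can}. The $k_n$ are continuous and linearly independent, so each $\det[k_{n_j}(x_i)]$ is positive on a set of positive measure. Hence $H>0$, and the identity $\Lambda_T^\wedge H=e^{cT}h$ shows that $H$ is finite. Finally $(\dQ_t^{(T)})^\wedge H=e^{ct}H$, and we conjugate the four identities.
\end{proof}

The gateways of \cite{As} correspond to the Bessel and Laguerre cases, with $h$ the Vandermonde determinant.

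\subsection{An absorbing boundary}\label{sec:abs}

Suppose now that $\ell$ is absorbing, either regular or exit, and that $r$ is not absorbing. Let $Q$ be the semi-group killed at $\ell$, and put $h=s-s(\ell)$. The transform $h^{-1}Q_th$ has scale $-1/h$, speed measure $h^2m$ and an entrance boundary at $\ell$. It may be killed at $r$, but (F1)--(F3) remain valid for it. Let $\rho$ be its spectral measure.

\begin{proposition}
If $\int e^{-\lambda t}d\rho<\infty$ for some $t<T$, then \eqref{gate} holds between the absorbed diffusion and a non-explosive birth-death process absorbed at $0$.
\end{proposition}

\begin{proof}
The proofs of Lemmas \ref{lem:tp} and \ref{lem:id} do not use conservativeness. Apply them to the transform, and multiply the resulting functions by $h$. We obtain a semi-group $\dQ$ and functions $k_n\ge0$ satisfying the identities of Lemma \ref{lem:id} for $Q$ and $m$. As before, $v(n)=\int k_n\,dm$ is positive and finite.

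Let $\chi_\alpha=\un-\alpha U_\alpha\un$ be the Laplace transform of the absorption time. By (F1), $g_\alpha(\cdot,y)/h(y)$ converges boundedly to a positive multiple of $\chi_\alpha$ as $y\to\ell$. By \eqref{rem} with $j=0$,
\[
\frac{U_\alpha k_n(y)}{h(y)}\longrightarrow\int\frac{R_n}{\lambda+\alpha}\,d\rho_T=\frac{\dU_\alpha(n,0)}{\pi_0}.
\]
Hence, for some $c>0$,
\[
v(n)-\alpha\dU_\alpha v(n)=\int k_n\chi_\alpha\,dm=c\,\dU_\alpha(n,0).
\]
Applying $\alpha-\dG$ gives $\dG v=-c\un_{\{0\}}$, so $c$ does not depend on $\alpha$. These two identities say that $v^{-1}\dQ_tv$ is a birth-death semi-group which loses mass only by being killed at the state $0$.

The kernels $\pi_nk_n(x)v(n)$ and $k_n(x)m(dx)/v(n)$ have masses $Q_T\un(x)$ and $1$. They satisfy \eqref{gate} for the killed semi-groups. Shift the chain by one, add an absorbing state $0$ matched with $\ell$, and send the missing mass to it. Each identity in \eqref{gate} then compares two probability measures that agree off the absorbing state, so it still holds.
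\end{proof}

For $G=x\partial^2$, the transform is the squared Bessel process with $\beta=2$, so every $T>0$ is allowed. Taking $T=1$ gives the case $\beta=0$ of \cite[Theorem 1]{MP1}.

\end{document}
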